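\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\OT}{\operatorname{OT}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}

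\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Cauchy kernels and the syzygies of\\ multiplicity-free varieties and Orlik--Terao algebras}

\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We give a closed formula, including all differentials, for the minimal free resolution of every multiplicity-free subvariety of a product of projective lines, in any characteristic.
The syzygies are dual to spaces of differential forms on the coordinate projections of the variety, and the dual differentials are wedge products with Cauchy kernels.
For the Schubert variety of a linear space, this supplies the maps between the internal zonotopal algebras that Crowley and Proudfoot identified as the terms of the resolution.
As an application, we resolve an arbitrary Orlik--Terao algebra by internal zonotopal algebras and obtain an analogue of Hochster's formula for all of its graded Betti numbers.
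\end{quote}}

\section{Introduction}
A subvariety of a product of projective lines is multiplicity-free if every generically finite, dominant projection to a subproduct is birational. Brion \cite{Brion} proved that such varieties are normal and Cohen--Macaulay. They include the Schubert variety of a linear space \cite{AB}, the Schubert variety of a pair of linear spaces \cite{BF}, the image of a projective space under any collection of pencils of hyperplanes \cite{Li,CDG2}, and the closure of a unimodular subtorus \cite{BPS}.
Their Betti numbers depend only on an associated matroid. This was proved for Schubert varieties by Ardila and Boocher \cite{AB}, and it belongs in general to the theory of Cartwright--Sturmfels ideals \cite{CDG1,CDG2}. Crowley and Proudfoot \cite{CP} went further for Schubert varieties, and identified the spaces of syzygies with internal zonotopal algebras. These results do not describe the maps in the resolution.

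Our main result constructs the entire resolution for every multiplicity-free subvariety (Theorem \ref{main}). For a Schubert variety, each component of the dual differential is multiplication by a single linear form (Theorem \ref{schubert}). One affine chart of a Schubert variety is the spectrum of the Orlik--Terao algebra, whose equations and syzygies have been studied in \cite{PS,ST,DGT,LR}. Restricting to this chart gives a canonical free resolution of the Orlik--Terao algebra, together with a formula for its Betti numbers as a sum over flats (Theorem \ref{OT}). For cographical arrangements with multiple edges, the syzygies turn out to be cohomology groups of configuration spaces (Corollary \ref{graph}).

\subsection{Background}
Let $\F$ be an algebraically closed field of any characteristic, and let $E$ be a finite, totally ordered set. For $S\subset E$, put $\P_S:=(\P^1)^S$. The Cox ring of $\P_E$ is
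$$R:=\F[x_e,y_e\mid e\in E],$$
graded by $\Z^E$. We write $z_e:=y_e/x_e$ for the affine coordinates, $H_e$ for the divisor $x_e=0$, and $H_S:=\sum_{e\in S}H_e$. We also write $x_S:=\prod_{e\in S}x_e$ and $1_S:=\deg x_S$, and we identify the free module $R(1_S)$ with $x_S^{-1}R$.

Let $Y\subset\P_E$ be an integral closed subvariety with multihomogeneous prime ideal $I(Y)\subset R$. After a change of coordinates, we may assume that $Y$ is not contained in any $H_e$. We denote the restriction of $z_e$ to $Y$ by $t_e$, and the image of $Y$ in $\P_S$ by $Y_S$. The function $\rk S:=\dim Y_S$ is the rank function of a matroid $M$. We call $Y$ {\bf multiplicity-free} if $Y\to\P_B$ is birational for every basis $B$ of $M$. In this case each $Y_S$ is multiplicity-free as well (Lemma \ref{projection}). We will use the following result.

\begin{theorem}\label{brion}{\em \cite[Theorem 1]{Brion}}
A multiplicity-free subvariety of $\P_E$ is normal and Cohen--Macaulay.
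\end{theorem}

The {\bf nullity} of $S$ is $\nu(S):=|S|-\rk S$. A set $S$ is {\bf cyclic} if $M|S$ has no coloops, or equivalently if $E\setminus S$ is a flat of the dual matroid. We write $S'\lessdot S$ if $S'\subset S$ are cyclic and $\nu(S)=\nu(S')+1$. The difference $C:=S\setminus S'$ is then a circuit of $M/S'$, which we call the {\bf ear} of the pair.

To keep track of signs, let $\Lambda$ be the exterior algebra on generators $\{v_e\mid e\in E\}$, and let $v_S$ be the product of the generators indexed by $S$, in increasing order. For disjoint $A$ and $B$, define $\epsilon(A,B)$ by $v_A\wedge v_B=\epsilon(A,B)\,v_{A\cup B}$. For $S'\lessdot S$ with ear $C$, put
$$\sgn(S',S):=(-1)^{|S'|}\epsilon(C,S').$$

\subsection{The Cauchy complex}
Assume from now on that $Y$ is multiplicity-free. For any $S\subset E$, let
$$\Omega(S):=H^0\big(Y_S,\,\omega_{Y_S}(H_S)\big).$$
This is the space of rational top forms $\eta$ on $Y_S$ with $\operatorname{div}\eta+H_S\geq 0$. In particular, $\Omega(\emptyset)=\F$.

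Suppose that $S'\lessdot S$, with ear $C=\{e_1<\cdots<e_\ell\}$. The functions $\{t_e\mid e\in C\}$ satisfy an irreducible polynomial equation $f=0$ with coefficients in the field $\F(Y_{S'})$. The polynomial $f$ is unique up to scale, and has degree one in each variable (Lemma \ref{projection}). For a rational top form $\eta$ on $Y_{S'}$, we define the product of $\eta$ with the {\bf Cauchy kernel} by
\begin{equation}\label{kernel}
\kappa_{S',S}(z)\wedge\eta\;:=\;(-1)^{k-1}\,\frac{f(z)}{(\partial_{e_k}f)(t)}\;
dt_{e_1}\wedge\cdots\wedge\widehat{dt_{e_k}}\wedge\cdots\wedge dt_{e_\ell}\wedge\eta .
\end{equation}
This is a polynomial in $\{z_e\mid e\in C\}$, of degree at most one in each variable, whose coefficients are rational top forms on $Y_S$. It depends neither on the scale of $f$ nor on $k$. If $\eta\in\Omega(S')$, then its coefficients lie in $\Omega(S)$ (Lemma \ref{regular}). We may therefore define graded free modules
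$$D^i:=\bigoplus_{\substack{S\text{ cyclic}\\ \nu(S)=i}}\Omega(S)\otimes x_S^{-1}R$$
and homogeneous $R$-linear maps $d:D^i\to D^{i+1}$, given on the summand indexed by $S'$ by
$$d(\eta):=\sum_{S'\lessdot S}\sgn(S',S)\;\kappa_{S',S}(z)\wedge\eta .$$
We call $(D^\bullet,d)$ the {\bf Cauchy complex} of $Y$.

\begin{theorem}\label{main}
For every multiplicity-free subvariety $Y\subset\P_E$, we have $d^2=0$, and the dual complex $Q_\bullet:=\Hom_R(D^\bullet,R)$, with terms
$$Q_i=\bigoplus_{\substack{S\text{ \em cyclic}\\ \nu(S)=i}}\Omega(S)^*\otimes R(-1_S),$$
is the minimal free resolution of $R/I(Y)$.
\end{theorem}

\begin{remark}
Our proof takes residues along a generic point of each factor of $\P_E$. This turns forms into cycles in the independence complex of $M$, and it turns $Q_\bullet$ into the minimal resolution of the Stanley--Reisner ring of $M$. Explicit versions of that monomial resolution were given by Novik, Postnikov, and Sturmfels \cite{NPS}, and recently by Powell \cite{Powell}. Comparing $R/I(Y)$ with a monomial quotient by means of generic linear forms is a technique from \cite{CDG1}. The correspondence between forms and cycles is familiar from the theory of canonical forms; see \cite{CP2} for its role in zonotopal algebra. What we add is the kernel \eqref{kernel}, which lifts the monomial differential to $Y$.
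\end{remark}

\begin{remark}
When $Y$ is the closure of a unimodular subtorus, Bayer, Popescu, and Sturmfels \cite{BPS} constructed the minimal resolution from a cell decomposition of a real torus. Hanlon, Hicks, and Lazarev \cite{HHL} later resolved arbitrary toric subvarieties by a related method. Those constructions use the torus action in an essential way, whereas the variety in Theorem \ref{main} need not have any symmetry.
\end{remark}

\subsection{Schubert varieties}
Following \cite{CP}, a {\bf linear space} is a triple $\cA=(E,V,L)$, where $V=\bigoplus_{e\in E}V_e$ is a direct sum of lines and $L\subset V$ is a subspace. Choose a coordinate $z_e$ on each $V_e$, and let $\chi_e\in L^*$ be its restriction to $L$. The {\bf Schubert variety} $Y_\cA$ is the closure of $L$ in $\P_E$. It is multiplicity-free, since $L$ projects isomorphically onto the coordinates of any basis. For $S\subset E$, let $L_S$ be the image of $L$ in $V_S:=\bigoplus_{e\in S}V_e$, let $L_S^\perp\subset V_S^*$ be its annihilator, and let $\cA_S:=(S,V_S,L_S)$.

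For $\alpha\in L$, let $m(\alpha)$ be the number of nonzero coordinates of $\alpha$. For $p\in\Sym L^*$, let $\deg_\alpha p$ be the degree of $p$ on a general line with direction $\alpha$, with $\deg_\alpha 0=-\infty$. Put
$$\cP_-(\cA):=\{p\in\Sym L^*\mid \deg_\alpha p\leq m(\alpha)-2\text{ for all }0\neq\alpha\in L\},$$
and let $\cR_-(\cA)$ be its linear dual. In characteristic zero, $\cR_-(\cA)$ is the {\bf internal zonotopal algebra} $\Sym L/\langle\alpha^{m(\alpha)-1}\mid 0\neq\alpha\in L\rangle$ of \cite{AP,HR}.

Given $S'\lessdot S$ with ear $C$, choose a relation $\xi=\sum_{e\in S}\xi_ez_e\in L_S^\perp\setminus L_{S'}^\perp$. For a nonzero element $o$ of a line, we write $o^{-1}$ for the dual basis vector.

\begin{theorem}\label{schubert}
The minimal free resolution of $R/I(Y_\cA)$ is dual to the complex with terms
$$D^i=\bigoplus_{\substack{S\text{ \em cyclic}\\ \nu(S)=i}}\det(L_S^\perp)^*\otimes\cP_-(\cA_S)\otimes x_S^{-1}R,$$
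in which the component of the differential indexed by $S'\lessdot S$ is
\begin{equation}\label{linear}
o^{-1}\otimes p\;\longmapsto\;(\xi\wedge o)^{-1}\otimes p\cdot\sum_{e\in C}\xi_e(z_e-\chi_e).
\end{equation}
This map is independent of $\xi$. The complex is equivariant for $L\rtimes\Aut(\cA)$, where $L$ acts by translation and $\Aut(\cA)$ is the group of linear automorphisms of $V$ that permute the lines $V_e$ and preserve $L$.
\end{theorem}

\begin{remark}
In characteristic zero, the description of the terms as representations of $\Aut(\cA)$ is due to Crowley and Proudfoot \cite[Theorems 1.14 and 1.15]{CP}. Taking the part of the resolution in degree $1_E$ gives explicit maps for their exact sequence relating internal and external zonotopal algebras \cite[Corollary 1.18]{CP}.
\end{remark}

\begin{remark}\label{ears}
Call $\lambda:=\sum_{e\in C}\xi_e\chi_e$ the {\bf ear form} of $S'\lessdot S$. Our proof shows that, if $M$ has no coloops, then $\cP_-(\cA)$ is spanned by the subproducts of the ear forms along maximal chains of cyclic sets. Products of the forms $\chi_e$ themselves do not suffice \cite{AP2}. An explicit basis of $\cP_-(\cA)$ was found earlier by Gillespie \cite{Gillespie}.
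\end{remark}

\subsection{The Orlik--Terao algebra}
Assume that $M$ is loopless. The {\bf Orlik--Terao algebra} $\OT(\cA)$ is the algebra of rational functions on $L$ generated by the reciprocals $\chi_e^{-1}$. We regard it as a quotient of $\F[u]:=\F[u_e\mid e\in E]$, with $\deg u_e=1$.

Let $F$ be a flat of $M$. If $S$ spans $F$, then $L_F\to L_S$ is an isomorphism, so $\cP_-(\cA_S)$ is a graded subspace of $\Sym L_F^*$. These subspaces increase with $S$. We therefore obtain a complex of graded vector spaces
$$\cK^i(F):=\bigoplus_{\substack{S\text{ spans }F\\ |S|=\rk F+i}}\cP_-(\cA_S)\otimes v_S\;\subset\;\Sym L_F^*\otimes\Lambda,$$
whose differential is right multiplication by $\sum_{e\in F}v_e$. Thus each component of the differential is an inclusion, up to sign.

\begin{theorem}\label{OT}
The algebra $\OT(\cA)$ has a graded free resolution over $\F[u]$, of length $|E|-\dim L$, with terms
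$$G_i=\bigoplus_{\substack{S\text{ \em cyclic}\\ \nu(S)=i}}\det(L_S^\perp)\otimes\cR_-(\cA_S)\otimes\F[u].$$
Generators dual to polynomials of degree $j$ in $\cP_-(\cA_S)$ have degree $\rk S+j$. The dual differential is given by \eqref{linear}, with the sum replaced by $\sum_{e\in C}\xi_e(u_{C\setminus e}-u_C\chi_e)$. Furthermore, for all $i$ and $m$,
\begin{equation}\label{hochster}
\Tor_i^{\F[u]}(\OT(\cA),\F)_m^*\;\cong\;\bigoplus_{F\text{ \em a flat}}H^i(\cK(F))_{m-\rk F}.
\end{equation}
\end{theorem}

\begin{remark}
Only flats of rank at most $m$ contribute to \eqref{hochster}, and those of rank exactly $m$ contribute in a way that depends only on the matroid and the field. Indeed, $\cP_-(\cA_S)$ contains the constants exactly when $S$ is cyclic. For $F\neq\emptyset$, let $\Delta_F$ be the simplicial complex of subsets of $F$ that are not cyclic spanning sets of $F$. The degree zero part of $\cK(F)$ is a shift of the cochain complex of the simplex on $F$ relative to $\Delta_F$, so $H^i(\cK(F))_0\cong\widetilde H^{\rk F+i-2}(\Delta_F;\F)$.
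\end{remark}

The resolution $G_\bullet$ is not always minimal, and we do not compute the groups in \eqref{hochster} in closed form in general. We can, however, say exactly when there is no cancellation. Let $T_M$ denote the Tutte polynomial. By a {\bf series class} we mean a parallel class of non-loops in the dual matroid.

\begin{corollary}\label{tutte}
The graded Betti numbers $\beta_{i,m}$ of $\OT(\cA)$ satisfy the coefficientwise inequality
$$\sum_{i,m}\beta_{i,m}\,s^iq^m\;\leq\;\sum_{S\text{ \em cyclic}}s^{\nu(S)}q^{|S|}\,T_{M|S}(0,q^{-1}).$$
Equality holds, and $G_\bullet$ is minimal, if and only if every series class has at least two elements.
\end{corollary}

\begin{remark}
In characteristic zero, \cite[Theorem 1.8]{CP} identifies $\cP_-(\cA_S)$ with the reduced Orlik--Terao algebra of the Gale dual of $\cA_S$. Theorem \ref{OT} thus says that the Orlik--Terao algebra of a linear space is resolved by the duals of the reduced Orlik--Terao algebras of the contractions of its Gale dual.
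\end{remark}

\subsection{An application to graphs}
Let $\F=\mathbb{C}$. For a connected graph $\Gamma$, let $\cA_\Gamma^!$ be the linear space $H_1(\Gamma;\F)\subset C_1(\Gamma;\F)$. Let $X(\Gamma)$ be the space of maps from the vertex set to $SU(2)$ that separate adjacent vertices, modulo left translation. By \cite[Theorem 1.9]{CDHP}, $H^{2j}(X(\Gamma);\F)$ is dual to the degree $j$ part of $\cP_-(\cA_\Gamma^!)$. Given a partition $\pi$ of the vertices into connected blocks, let $\Gamma/\pi$ be the graph obtained by contracting all edges inside the blocks.

\begin{corollary}\label{graph}
Let $\Gamma$ be a connected loopless graph in which every edge is parallel to another edge. Then
$$\Tor_i^{\F[u]}(\OT(\cA_\Gamma^!),\F)_m\;\cong\;\bigoplus_\pi H^{2(m-b_1(\Gamma/\pi))}\big(X(\Gamma/\pi);\F\big),$$
where $\pi$ ranges over the partitions of the vertex set into $i+1$ connected blocks.
\end{corollary}

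\begin{proof}
The matroid of $\cA_\Gamma^!$ is loopless because $\Gamma$ has no bridges, and its series classes are the parallel classes of $\Gamma$. Hence $G_\bullet$ is minimal by Corollary \ref{tutte}. The cyclic sets of nullity $i$ are the edge sets $S$ of the graphs $\Gamma/\pi$ with $i+1$ vertices. For such a set, $(\cA_\Gamma^!)_S=\cA_{\Gamma/\pi}^!$ and $\rk S=b_1(\Gamma/\pi)$.
\end{proof}

\section{Cycles in the independence complex}\label{sec:cycles}
In this section, $M$ is any matroid on $E$, and we take coefficients in any field $\K$. The results are versions of known facts \cite{Bjorner,NPS}. We prove them in the form, and with the signs, that we need.

\subsection{Flag cycles}
Let $\iota_e$ be the antiderivation of $\Lambda$ that takes $v_e$ to $1$ and the other generators to $0$. Put $\partial_A:=\sum_{e\in A}\iota_e$ and $\partial:=\partial_E$. Let
$$Z(M):=\ker\partial\,\cap\,\operatorname{span}\{v_B\mid B\text{ a basis of }M\},$$
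and write $Z(S):=Z(M|S)$. This is the top reduced homology of the independence complex. It vanishes if there is a coloop, since the complex is then a cone.

If $S'\lessdot S$ has ear $C$, then the union of $C\setminus e$ with a basis of $S'$ is a basis of $S$, for every $e\in C$. We may therefore define
$$\delta_{S',S}:Z(S')\to Z(S),\qquad \delta_{S',S}(\gamma):=\sgn(S',S)\,\partial v_C\wedge\gamma.$$
A {\bf flag cycle} in $Z(S)$ is the image of $1\in Z(\emptyset)$ under the composition of these maps along a chain $\emptyset=S_0\lessdot\cdots\lessdot S_k=S$. Flag cycles are nonzero, because the ears are disjoint.

\begin{lemma}\label{span}
If $M$ has no coloops, then $Z(M)$ is spanned by flag cycles. If in addition $e$ is not a loop, then
$$\dim Z(M)=\dim Z(M\setminus e)+\dim Z(M/e).$$
\end{lemma}

\begin{proof}
We use induction on $|E|$, the case $E=\emptyset$ being trivial. If $e$ is a loop, then $E\setminus e\lessdot E$ and $\delta_{E\setminus e,E}$ is an isomorphism. Otherwise, we have an exact sequence
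$$0\to Z(M\setminus e)\to Z(M)\overset{\iota_e}{\longrightarrow}Z(M/e).$$
If $M\setminus e$ has a coloop, then the first term is zero. If not, then the first map is $\pm\delta_{E\setminus e,E}$, and its image is spanned by flag cycles.

The matroid $M/e$ has no coloops, so it remains to lift its flag cycles. A maximal chain of cyclic sets of $M/e$ is complementary to a maximal chain of flats of $M^*\setminus e$. Since $e$ is neither a loop nor a coloop of $M^*$, taking closures gives a maximal chain of flats of $M^*$, running from $\emptyset$ to $E$. The ears are unchanged, except that one ear $C$ is replaced by $C\cup e$. We have $\iota_e\partial v_{C\cup e}=\pm\partial v_C$, so the new flag cycle maps to the old one, up to sign. This proves both statements.
\end{proof}

\begin{lemma}\label{square}
The maps $\delta_{S',S}$ make $\bigoplus_S Z(S)$ into a complex, graded by nullity.
\end{lemma}

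\begin{proof}
Let $S''\subset S$ be cyclic with $\nu(S)=\nu(S'')+2$, and put $T:=S\setminus S''$. For $S''\lessdot S'\lessdot S$, put $C:=S\setminus S'$ and $C':=S'\setminus S''$. We have
$$\sgn(S',S)\sgn(S'',S')=(-1)^{|C'|}\epsilon(C,C')\,\epsilon(T,S'')$$
and
$$\epsilon(C,C')\,\partial v_C\wedge\partial v_{C'}=(-1)^{|C|}\partial_C\partial_{C'}v_T=(-1)^{|C|}\partial_C\partial v_T.$$
The composition through $S'$ is therefore left multiplication by $(-1)^{|T|}\epsilon(T,S'')\,\partial_C\partial v_T$. As $S'$ varies, the sets $C$ partition $T$, by the covering property of flats of $M^*$. The sum over $S'$ is thus multiplication by $\pm\partial^2v_T=0$.
\end{proof}

\subsection{The Stanley--Reisner ring}
Let $\K[M]:=\K[x]/\langle x_C\mid C\text{ a circuit}\rangle$. Let $\overline Q_\bullet$ be the complex with terms
$$\overline Q_i:=\bigoplus_{\substack{S\text{ cyclic}\\ \nu(S)=i}}Z(S)^*\otimes\K[x](-1_S),$$
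whose differential has components $x_C\,\delta_{S',S}^*$.

\begin{proposition}\label{monomial}
The complex $\overline Q_\bullet$ is the minimal free resolution of $\K[M]$.
\end{proposition}

\begin{proof}
The independence complex of a matroid is shellable, so its reduced homology is concentrated in the top degree \cite{Bjorner}. By Hochster's formula \cite[Corollary 5.12]{MS}, $\Tor_i(\K[M],\K)$ has dimension $\dim Z(S)$ in degree $1_S$ for each cyclic $S$ of nullity $i$, and vanishes in all other degrees.

Suppose that $\overline Q_i\to\cdots\to\overline Q_0\to\K[M]$ is the beginning of a minimal free resolution; this holds for $i=0$. Let $N$ be the kernel of the leftmost map. Then $N$ has $\dim Z(S)$ minimal generators in degree $1_S$ for each cyclic $S$ of nullity $i+1$, and no others. These sets are pairwise incomparable, so $\dim N_{1_S}=\dim Z(S)$.

The differential takes $Z(S)^*$ into $N_{1_S}$. This follows from Lemma \ref{square} if $i>0$, and from the definition of $\K[M]$ if $i=0$. It is injective on $Z(S)^*$, because $\bigoplus_{S'\lessdot S}Z(S')\to Z(S)$ is surjective by Lemma \ref{span}. Hence $\overline Q_{i+1}\to N$ is a minimal free cover, which completes the induction.
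\end{proof}

\section{Forms on multiplicity-free varieties}
In this section we prove Theorem \ref{main}.

\subsection{The Cauchy kernel}

\begin{lemma}\label{projection}
For every $S\subset E$ and every basis $B$ of $S$, we have $\F(Y_S)=\F(t_b\mid b\in B)$. In particular, $Y_S$ is multiplicity-free. If $S'\lessdot S$, then the polynomial $f$ in \eqref{kernel} has degree one in each variable, and $(\partial_ef)(t)\neq0$ for all $e\in C$.
\end{lemma}

\begin{proof}
Extending $B$ to a basis of $M$, we see that $\F(Y)$ is purely transcendental over $\F(t_b\mid b\in B)$. The intermediate field $\F(Y_S)$ is algebraic over the latter field, and hence equal to it.

Let $K:=\F(Y_{S'})$ and $e\in C$. The functions indexed by $C\setminus e$ are algebraically independent over $K$, and by the first statement they generate $\F(Y_S)$ over $K$. By Gauss's lemma, $f$ gives the minimal polynomial of $t_e$ over this field, so it has degree one in the corresponding variable. Then $\partial_ef$ is a nonzero polynomial in the other variables, so it does not vanish at $t$.
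\end{proof}

\begin{lemma}\label{regular}
The expression \eqref{kernel} is independent of $k$. If $\eta\in\Omega(S')$, then each of its coefficients lies in $\Omega(S)$.
\end{lemma}

\begin{proof}
Let $X:=Y_{S'}\times\P_C$, and write $T_e$ for the affine coordinates on the second factor. By Theorem \ref{brion}, $X$ is normal and Cohen--Macaulay, and it contains $Y_S$ as a normal prime divisor. Let $c\in\F(Y_{S'})$ be a coefficient of $f$. For every $k$, the corresponding coefficient of \eqref{kernel} is the Poincar\'e residue along $Y_S$ of
$$\theta:=\frac{c}{f(T)}\,dT_{e_1}\wedge\cdots\wedge dT_{e_\ell}\wedge\eta.$$
This proves independence of $k$.

Suppose that $\eta\in\Omega(S')$. We claim that $\operatorname{div}\theta+Y_S+H_S\geq0$ on $X$. Prime divisors that dominate $Y_{S'}$ can be checked on the generic fiber. There $f$ has divisor $Y_S-H_C$, by Lemma \ref{projection}, and $dT_{e_1}\wedge\cdots\wedge dT_{e_\ell}$ has divisor $-2H_C$, so the claim holds. Every other prime divisor has the form $W\times\P_C$. The order of $f$ along it is the minimum of the orders of its coefficients along $W$. Thus $c/f$ has no pole there, and the claim follows from the hypothesis on $\eta$.

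Let $\mathcal I$ be the ideal sheaf of $Y_S$ in $X$. We have shown that $\theta$ is a section of the reflexive sheaf $\mathcal{H}om(\mathcal I,\omega_X)(H_S)$. Now apply the adjunction map
$$\mathcal{H}om(\mathcal I,\omega_X)\longrightarrow\mathcal{E}xt^1(\cO_{Y_S},\omega_X)\cong\omega_{Y_S},$$
twisted by the Cartier divisor $H_S$. At the generic point of $Y_S$, both varieties are smooth and this map is the Poincar\'e residue, up to sign. The residue of $\theta$ therefore lies in $\Omega(S)$.
\end{proof}

\subsection{An upper bound}
The next argument is a version of the deletion--contraction sequence for zonotopal spaces; compare \cite{AP,CL}.

\begin{lemma}\label{bound}
For every $S\subset E$, we have $\dim\Omega(S)\leq\dim Z(S)$.
\end{lemma}

\begin{proof}
By Lemma \ref{projection}, we may assume that $S=E$. We use induction on $|E|$, the empty case being trivial. If $e$ is a coloop, then $Y=Y_{E\setminus e}\times\P^1$, and $\Omega(E)=0$ because $H^0(\P^1,\cO(-1))=0$. If $e$ is a loop, then $t_e$ is constant, and deleting $e$ changes neither side. We may thus assume that $M$ has no loops or coloops.

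Fix $e\in E$, and let $Y'\subset Y$ be the Cartier divisor $t_e=c$, for a general $c\in\F$. We claim that $Y'$ is a multiplicity-free subvariety of $\P_{E\setminus e}$ with matroid $M/e$. Let $B$ be a basis containing $e$. There is a dense open set $U\subset Y$, disjoint from $H_E$, that maps isomorphically to an open subset of $\P_B$. Since $c$ is general, every component of $Y'$ meets $U$. Hence $Y'$ is irreducible, generically reduced, and birational to $\P_{B\setminus e}$. It is Cohen--Macaulay by Theorem \ref{brion}, and therefore integral. If $A\subset E\setminus e$ and $A\cup e$ is dependent, then the general fiber of $Y_{A\cup e}\to\P^1$ has dimension less than $|A|$. This proves the claim.

Since $Y'$ is linearly equivalent to $H_e$, adjunction gives an exact sequence
$$0\to H^0\big(Y,\omega_Y(H_{E\setminus e})\big)\to\Omega(E)\to H^0\big(Y',\omega_{Y'}(H_{E\setminus e})\big).$$
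The projection $Y\to Y_{E\setminus e}$ is a proper birational map of normal varieties, so it is an isomorphism over the generic point of each divisor. The first term is therefore contained in $\Omega(E\setminus e)$. By induction and Lemma \ref{span},
$$\dim\Omega(E)\leq\dim Z(M\setminus e)+\dim Z(M/e)=\dim Z(M).\qedhere$$
\end{proof}

\subsection{Residues}
Let $\K:=\F(a_e\mid e\in E)$, where the $a_e$ are new indeterminates. From now on, $Z(S)$ has coefficients in $\K$. For a basis $B$ of $S$, Lemma \ref{projection} gives a homomorphism of $\K$-algebras
$$\varphi_B:\F(Y_S)\otimes_\F\K\to\K,\qquad \varphi_B(t_b)=a_b\;\text{ for all }b\in B.$$
Let $dt_B$ be the ordered product of the forms $dt_b$. Define a $\K$-linear map $\rho_S:\Omega(S)\otimes\K\to\Lambda\otimes\K$ by
$$\rho_S(\eta):=\sum_{B\text{ a basis of }S}\;\frac{\varphi_B(\eta/dt_B)}{\prod_{e\in S\setminus B}\big(a_e-\varphi_B(t_e)\big)}\;v_B.$$
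The denominators are nonzero, because $\varphi_B(t_e)$ involves only the indeterminates indexed by $B$. Up to a common sign, the coefficient of $v_B$ is the residue of $\eta/\prod_{e\in S}(a_e-t_e)$ at the point of $Y_S$ where $t_b=a_b$ for all $b\in B$.

\begin{lemma}\label{intertwine}
If $S'\lessdot S$ has ear $C$ and $\eta\in\Omega(S')$, then
$$\rho_S\big(\kappa_{S',S}(a)\wedge\eta\big)=\partial v_C\wedge\rho_{S'}(\eta).$$
\end{lemma}

\begin{proof}
Let $B$ be a basis of $S$. Since $\rk S=\rk S'+|C|-1$, it omits at most one element of $C$. Let $f_B$ be the polynomial obtained by applying $\varphi_B$ to the coefficients of $f$.

If $C\subset B$, then $f_B(a)=\varphi_B(f(t))=0$. Thus $v_B$ does not appear on either side.

Otherwise, $B=(C\setminus e)\cup B'$, where $e=e_k$ for some $k$ and $B'$ is a basis of $S'$. The restriction of $\varphi_B$ to $\F(Y_{S'})$ is $\varphi_{B'}$. The points $a$ and $\varphi_B(t)$ of $\K^C$ differ only in the coordinate $e$. The polynomial $f_B$ has degree one in this coordinate, and it vanishes at the second point. Therefore
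$$f_B(a)=\varphi_B\big((\partial_ef)(t)\big)\cdot\big(a_e-\varphi_B(t_e)\big).$$
Use this value of $k$ in \eqref{kernel}. The first factor cancels the denominator of \eqref{kernel}, and the second cancels the factor indexed by $e$ in the definition of $\rho_S$. Reordering $B$ changes $dt_B$ and $v_B$ by the same sign. The term of the left-hand side indexed by $B$ is therefore $(-1)^{k-1}v_{C\setminus e_k}$ times the term of $\rho_{S'}(\eta)$ indexed by $B'$. Summing over $k$ and $B'$ gives the result.
\end{proof}

\begin{proposition}\label{iso}
For every cyclic set $S$, the map $\rho_S$ is an isomorphism from $\Omega(S)\otimes\K$ onto $Z(S)$. If $S\neq\emptyset$, then $\Omega(S)$ is spanned by the coefficients of the polynomials $\kappa_{S',S}(z)\wedge\eta$, for $S'\lessdot S$ and $\eta\in\Omega(S')$.
\end{proposition}

\begin{proof}
We have $\rho_\emptyset(1)=1$. By Lemmas \ref{regular} and \ref{intertwine}, each flag cycle in $Z(S)$ is, up to sign, the image under $\rho_S$ of an iterated product of Cauchy kernels evaluated at $a$. By Lemma \ref{span}, the span of these products maps onto $Z(S)$. Lemma \ref{bound} now implies that this span is all of $\Omega(S)\otimes\K$, and that $\rho_S$ is injective. The second statement follows, since this span lies in the extension to $\K$ of the span of the coefficients.
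\end{proof}

\subsection{Exactness}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{intertwine} and Proposition \ref{iso}, substituting $a$ for $z$ identifies the components of $d$ with the maps $\delta_{S',S}$. The $a_e$ are algebraically independent, so Lemma \ref{square} implies that $d^2=0$. In the bases $x_S^{-1}$, the component indexed by $S'\lessdot S$ is $\pm x_C\,\kappa_{S',S}(y/x)$. Its entries have degree $1_C\neq0$, so $Q_\bullet$ is a minimal complex.

Extend scalars to $\K$, and consider the regular sequence of linear forms $\ell_e:=y_e-a_ex_e$. The reduction of $Q_\bullet\otimes\K$ modulo these forms is $\overline Q_\bullet$, which has no higher homology by Proposition \ref{monomial}. For any complex $N_\bullet$ of finitely generated graded free modules over a polynomial ring and any nonzero linear form $\ell$, we have an injection
$$H_i(N_\bullet)/\ell H_i(N_\bullet)\hookrightarrow H_i(N_\bullet/\ell N_\bullet).$$
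Applying this and Nakayama's lemma to one form at a time, we find that $H_i(Q_\bullet)=0$ for all $i>0$.

Write $H_0(Q_\bullet)=R/J$. The cyclic sets of nullity one are the circuits. By \eqref{kernel}, $J$ is generated by the equations of the hypersurfaces $Y_C\subset\P_C$ for circuits $C$, so $J\subset I(Y)$. It remains to prove equality.

Let $n:=|E|$ and $r:=\dim Y$. The complex $Q_\bullet$ has length $n-r$, so $R/J$ has depth at least $n+r$. After extending scalars, its quotient by the $n$ forms $\ell_e$ is $\K[M]$, which has dimension $r$. Hence $R/J$ is Cohen--Macaulay of dimension $n+r$, and the forms $\ell_e$ are a regular sequence on $(R/J)\otimes\K$. The degree of $R/J$ is therefore that of $\K[M]$, which is the number of bases of $M$.

The domain $R/I(Y)$ also has dimension $n+r$. Its degree is the sum of the coefficients of its $\Z^E$-graded multidegree \cite[Section 8.5]{MS}. These coefficients are nonnegative, and they include the degree of $Y\to\P_B$ for each basis $B$. Thus $\deg R/I(Y)\geq\deg R/J$. The submodule $I(Y)/J$ of $R/J$ consequently has dimension less than $n+r$. A Cohen--Macaulay module has no nonzero submodule of smaller dimension, so $J=I(Y)$.
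\end{proof}

\begin{example}
Let $Y\subset(\P^1)^6$ be the closure of the subtorus $t_1t_2=t_3t_4=t_5t_6$, and let $s$ be the common value of these products. The nonempty cyclic sets are $E$ and the three unions of two pairs. For $S'=\{1,2,3,4\}$, the space $\Omega(S')$ is spanned by
$$\eta=ds\wedge d\log t_2\wedge d\log t_4.$$
The pair $S'\lessdot E$ has $f=z_5z_6-s$, so $\kappa_{S',E}(z)\wedge\eta=(z_5z_6-s)\,\theta$, where $\theta:=d\log t_6\wedge\eta$. The other two circuits give the same form $\theta$, up to sign. Thus $\Omega(E)$ has basis $\{\theta,s\theta\}$, and up to signs we obtain the Hilbert--Burch matrix
$$\begin{pmatrix}y_1y_2&y_3y_4&y_5y_6\\ x_1x_2&x_3x_4&x_5x_6\end{pmatrix}.$$
\end{example}

\section{Linear spaces}
We now take $Y=Y_\cA$, so that $t_e=\chi_e$, and prove the remaining statements from the introduction.

\subsection{Forms and zonotopal spaces}
Let $S'\lessdot S$ have ear $C$, and let $\xi$ and $\lambda$ be as in Remark \ref{ears}. Since $\xi$ vanishes on $L_S$, we have $\lambda=-\sum_{e\in S'}\xi_e\chi_e\in L_{S'}^*$. We may therefore take
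\begin{equation}\label{f}
f(z)=\sum_{e\in C}\xi_ez_e-\lambda=\sum_{e\in C}\xi_e(z_e-\chi_e).
\end{equation}
In characteristic zero, the following identification is contained in \cite{CP}, and the Hilbert series is computed in \cite{HR}.

\begin{lemma}\label{zonotopal}
For every cyclic set $S$, we have $\Omega(S)=\cP_-(\cA_S)\otimes\det(L_S^*)$. The Hilbert series of $\cP_-(\cA_S)$ is $q^{\nu(S)}T_{M|S}(0,q^{-1})$.
\end{lemma}

\begin{proof}
We first show that, if $S'\lessdot S$ and $p\in\cP_-(\cA_{S'})$, then $p$ and $\lambda p$ lie in $\cP_-(\cA_S)$. Let $0\neq\alpha\in L_S$, and let $\alpha'$ be its image in $L_{S'}$. If $\alpha'\neq0$, then $\deg_\alpha p\leq m(\alpha')-2$, and $\lambda(\alpha)$ can be nonzero only if $m(\alpha)>m(\alpha')$. If $\alpha'=0$, then $p$ and $\lambda$ are constant in the direction $\alpha$, and $m(\alpha)\geq2$ because $S$ is cyclic. In both cases, the required bounds hold. By \eqref{f}, Proposition \ref{iso}, and induction on $\nu(S)$, we conclude that
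$$\Omega(S)\subset\cP_-(\cA_S)\otimes\det(L_S^*).$$

Now consider an arbitrary linear space $\cA$. A coloop forces $\cP_-(\cA)=0$, and deleting a loop does not change $\cP_-(\cA)$. If $e$ is neither a loop nor a coloop, let $\cA/e$ be the linear space given by $L\cap V_{E\setminus e}\subset V_{E\setminus e}$. Since $\deg_\alpha$ is additive on products, we have an exact sequence
\begin{equation}\label{dc}
0\to\cP_-(\cA_{E\setminus e})\overset{\chi_e}{\longrightarrow}\cP_-(\cA)\to\cP_-(\cA/e),
\end{equation}
in which the last map is restriction. By induction and Lemma \ref{span}, $\dim\cP_-(\cA)\leq\dim Z(M)$. Proposition \ref{iso} shows that this inequality and the inclusion above are both equalities. It follows that \eqref{dc} is also exact on the right, which gives the deletion--contraction recursion for the stated Hilbert series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schubert}]
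For $0\neq o\in\det(L_S^\perp)$, let $\operatorname{vol}_o\in\det(L_S^*)$ be the element whose lifts to $\wedge^{\rk S}V_S^*$ satisfy $o\wedge\operatorname{vol}_o=dz_S$. Let $S'\lessdot S$, let $0\neq o\in\det(L_{S'}^\perp)$, and put $\tau:=\xi_{e_1}^{-1}dz_{C\setminus e_1}$. By \eqref{kernel} and \eqref{f},
$$\kappa_{S',S}(z)\wedge p\operatorname{vol}_o=f(z)\,p\;\tau\wedge\operatorname{vol}_o.$$
We also have
$$\xi\wedge o\wedge\tau\wedge\operatorname{vol}_o=(-1)^{\nu(S')(|C|-1)}\epsilon(C,S')\,dz_S.$$
The corresponding component of $d$ therefore takes $p\operatorname{vol}_o$ to
$$(-1)^{|S'|+\nu(S')(|C|-1)}f(z)\,p\operatorname{vol}_{\xi\wedge o}.$$
The exponent equals $\sigma(S)-\sigma(S')$, where $\sigma(S):=(\nu(S)-1)\rk S+\binom{\nu(S)}{2}$. On the summand indexed by $S$, use Lemma \ref{zonotopal} to identify $o^{-1}\otimes p$ with $(-1)^{\sigma(S)}p\operatorname{vol}_o$. The differential becomes \eqref{linear}, so the first statement follows from Theorem \ref{main}.

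The expression \eqref{linear} is unchanged if we scale $\xi$ or add to it an element of $L_{S'}^\perp$. The sum in \eqref{linear} is the value of the projection of $\xi$ to $V_C^*$ on the difference between a point of $V$ and a point of $L$. This description is invariant under simultaneous translation by $L$, and it is compatible with $\Aut(\cA)$, which acts on the variables $x_e$ by permutation. The complex is therefore equivariant.
\end{proof}

\subsection{The chart at infinity}

\begin{proof}[Proof of Theorem \ref{OT}]
Inverting all of the variables $y_e$ and taking the part of degree zero is an exact functor on $\Z^E$-graded $R$-modules. It takes $R$ to $\F[u]$, where $u_e=x_e/y_e=z_e^{-1}$. It takes $R/I(Y_\cA)$ to the algebra generated by the restrictions of the $u_e$ to $Y_\cA$, which is $\OT(\cA)$. Let $G_\bullet$ be the image of $Q_\bullet$. The module $x_S^{-1}R$ is taken to $u_S^{-1}\F[u]$, and in the bases $u_S^{-1}$ the sum in \eqref{linear} becomes
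$$u_C\sum_{e\in C}\xi_e(u_e^{-1}-\chi_e)=\sum_{e\in C}\xi_e(u_{C\setminus e}-u_C\chi_e).$$
Since $\rk S=\rk S'+|C|-1$, this is homogeneous for the stated grading.

The dual of $\Tor_\bullet(\OT(\cA),\F)$ is the cohomology of the dual of $G_\bullet$ at $u=0$. Only the components with $|C|=1$ survive this specialization. They are indexed by the pairs $S'\lessdot S'\cup e$, where $S'$ is cyclic and $e\notin S'$ lies in the closure of $S'$. The specialized complex thus splits as a direct sum over flats $F$, with the summand for $F$ indexed by the cyclic sets that span $F$.

To identify this summand, fix one volume form on $L_F$, and use it to identify $\Omega(S)$ with $\cP_-(\cA_S)$ for all of these sets. When $C=\{e\}$, the kernel \eqref{kernel} is multiplication by $z_e-\chi_e$, which becomes $1-u_e\chi_e$ in our bases. At $u=0$, we obtain the inclusion of $\cP_-(\cA_{S'})$ into $\cP_-(\cA_{S'\cup e})$, multiplied by $\sgn(S',S'\cup e)=\epsilon(S',\{e\})$. Spanning sets that are not cyclic have $\cP_-(\cA_S)=0$. The summand is therefore $\cK(F)$, with its grading shifted by $\rk F$.
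\end{proof}

\begin{proof}[Proof of Corollary \ref{tutte}]
By Lemma \ref{zonotopal}, the right-hand side counts the generators of $G_\bullet$. This gives the inequality, with equality if and only if $G_\bullet$ is minimal. Every cyclic set contributes a nonzero summand, so the preceding proof shows that $G_\bullet$ is minimal if and only if no ear is a singleton. Cyclic sets, and hence ears, are unions of series classes. Conversely, each series class is the ear of a pair $S'\lessdot S$ in which $S$ is the largest cyclic set.
\end{proof}

\subsection{Two examples}

\begin{example}
Let $\cA$ be the cographical linear space of a triangle with doubled edges. This is the counterexample of \cite{AP2}, which is also discussed in \cite{CP}. With suitable orientations, $L\subset\F^6$ is defined by
$$z_1-z_2=z_3-z_4=z_5-z_6.$$
Let $c\in L^*$ be the common value. There are three circuits, each of rank 3, and $\cP_-(\cA)$ has basis $\{1,c\}$. The element $c$ is not a multiple of any $\chi_e$, but it is the ear form of each pair $S'\lessdot E$. All series classes have two elements, so the minimal resolution of $\OT(\cA)$ is
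$$0\to\F[u](-4)\oplus\F[u](-5)\to\F[u](-3)^3\to\F[u].$$
Up to signs, the transpose of the first map is
$$\begin{pmatrix}u_2-u_1&u_4-u_3&u_6-u_5\\ u_1u_2&u_3u_4&u_5u_6\end{pmatrix},$$
with rows indexed by $1$ and $c$.
\end{example}

\begin{example}
Let $\cA$ be the graphical linear space of $K_4$, for which $G_\bullet$ is not minimal. Each of the four triangles is a flat that contributes one quadratic generator. No other nonempty proper flat is spanned by a cyclic set. The cyclic spanning sets of $E$ are the three 4-cycles, the six complements of an edge, and $E$ itself. Their spaces $\cP_-$ have Hilbert series $1$, $1+q$, and $1+3q+2q^2$. The graded pieces of $\cK^1(E)\to\cK^2(E)\to\cK^3(E)$ in degrees $0$, $1$, and $2$ are thus
$$\F^3\to\F^6\to\F,\qquad 0\to\F^6\to\F^3,\qquad 0\to0\to\F^2.$$
In degree 0, the first map is injective, because the complement of an edge contains exactly one 4-cycle, and the second map is surjective. In degree 1, the complement of an edge contributes the linear form of the opposite edge, so the map is surjective. By \eqref{hochster}, the nonzero Betti numbers with $i>0$ are
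$$\beta_{1,2}=4,\qquad\beta_{2,3}=2,\qquad\beta_{2,4}=3,\qquad\beta_{3,5}=2.$$
This agrees with the known Hilbert series $(1+q)(1+2q)/(1-q)^3$ of $\OT(\cA)$, since
$$1-4q^2+2q^3+3q^4-2q^5=(1+q)(1+2q)(1-q)^3.$$
\end{example}

\begin{thebibliography}{CDHP25}
\small

\bibitem[AB16]{AB} F.~Ardila and A.~Boocher, \emph{The closure of a linear space in a product of lines}, J. Algebraic Combin. \textbf{43} (2016), 199--235.

\bibitem[AP10]{AP} F.~Ardila and A.~Postnikov, \emph{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4357--4384.

\bibitem[AP15]{AP2} F.~Ardila and A.~Postnikov, \emph{Correction to ``Combinatorics and geometry of power ideals'': two counterexamples for power ideals of hyperplane arrangements}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3759--3762.

\bibitem[BPS01]{BPS} D.~Bayer, S.~Popescu, and B.~Sturmfels, \emph{Syzygies of unimodular Lawrence ideals}, J. Reine Angew. Math. \textbf{534} (2001), 169--186.

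\bibitem[BF24]{BF} A.~Berget and A.~Fink, \emph{The external activity complex of a pair of matroids}, arXiv:2412.11759.

\bibitem[Bj\"o92]{Bjorner} A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, Matroid applications, Cambridge Univ. Press, 1992, 226--283.

\bibitem[Bri03]{Brion} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Commutative algebra (Grenoble/Lyon, 2001), Contemp. Math. \textbf{331}, 2003, 13--23.

\bibitem[CDG18]{CDG2} A.~Conca, E.~De~Negri, and E.~Gorla, \emph{Cartwright--Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra \textbf{2} (2018), 231--257.

\bibitem[CDG20]{CDG1} A.~Conca, E.~De~Negri, and E.~Gorla, \emph{Universal Gr\"obner bases and Cartwright--Sturmfels ideals}, Int. Math. Res. Not. (2020), 1979--1991.

\bibitem[CDHP25]{CDHP} C.~Crowley, G.~Dorpalen-Barry, A.~Henriques, and N.~Proudfoot, \emph{The geometry of zonotopal algebras I: cohomology of graphical configuration spaces}, arXiv:2502.12768.

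\bibitem[CL26]{CL} C.~Crowley and M.~Larson, \emph{Cohomological aspects of power ideals}, arXiv:2604.06601.

\bibitem[CP26a]{CP} C.~Crowley and N.~Proudfoot, \emph{The geometry of zonotopal algebras II: Orlik--Terao algebras and Schubert varieties}, Proc. Lond. Math. Soc. \textbf{132} (2026), e70168; arXiv:2505.05324.

\bibitem[CP26b]{CP2} C.~Crowley and N.~Proudfoot, \emph{Whitehouse representations and canonical forms}, arXiv:2612.12165.

\bibitem[DGT14]{DGT} G.~Denham, M.~Garrousian, and \c{S}.~Toh\u{a}neanu, \emph{Modular decomposition of the Orlik--Terao algebra}, Ann. Comb. \textbf{18} (2014), 289--312.

\bibitem[Gil18]{Gillespie} B.~Gillespie, \emph{The generalized external order, and applications to zonotopal algebra}, Ph.D. thesis, University of California, Berkeley, 2018.

\bibitem[HHL24]{HHL} A.~Hanlon, J.~Hicks, and O.~Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi \textbf{12} (2024), e24.

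\bibitem[HR11]{HR} O.~Holtz and A.~Ron, \emph{Zonotopal algebra}, Adv. Math. \textbf{227} (2011), 847--894.

\bibitem[LR13]{LR} D.~V.~Le and T.~R\"omer, \emph{Broken circuit complexes and hyperplane arrangements}, J. Algebraic Combin. \textbf{38} (2013), 989--1016.

\bibitem[Li18]{Li} B.~Li, \emph{Images of rational maps of projective spaces}, Int. Math. Res. Not. (2018), 4190--4228.

\bibitem[MS05]{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics \textbf{227}, Springer, 2005.

\bibitem[NPS02]{NPS} I.~Novik, A.~Postnikov, and B.~Sturmfels, \emph{Syzygies of oriented matroids}, Duke Math. J. \textbf{111} (2002), 287--317.

\bibitem[Pow26]{Powell} G.~Powell, \emph{Stanley--Reisner resolutions, with applications to the algebraic complexes of Bourguiba, Lannes, Schwartz, and Zarati}, arXiv:2612.03369.

\bibitem[PS06]{PS} N.~Proudfoot and D.~Speyer, \emph{A broken circuit ring}, Beitr\"age Algebra Geom. \textbf{47} (2006), 161--166.

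\bibitem[ST09]{ST} H.~Schenck and \c{S}.~Toh\u{a}neanu, \emph{The Orlik--Terao algebra and 2-formality}, Math. Res. Lett. \textbf{16} (2009), 171--182.

\end{thebibliography}

\end{document}
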